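\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
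\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Cubic surfaces over arbitrary finite extensions]{The Brauer-Manin obstruction on cubic surfaces over arbitrary finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth cubic surface over a global field $k$. Rivera and Viray showed that a Brauer-Manin obstruction on $X$ persists over extensions of degree coprime to $3$. We treat all other finite extensions. If $X$ is everywhere locally soluble, then its Brauer set is nonempty over every extension of degree divisible by $3$. For arbitrary $X$, we determine the extensions $L/k$ over which $X$ is everywhere locally soluble, and we prove that the Brauer set over such an $L$ is nonempty as soon as $9\mid [L:k]$. The number $9$ is optimal: we give a cubic surface over $\Q$ that acquires a Brauer-Manin obstruction to the local-to-global principle over a cubic field.
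\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth cubic surface over a global field $k$. Over which finite extensions $L/k$ does $X$ have a point? According to a conjecture of Colliot-Th\'el\`ene and Sansuc, these should be exactly the extensions for which the Brauer set $X(\A_L)^{\Br}$ is nonempty, so one would like to know how this condition depends on $L$ (see~\cite[\S4]{Viray}).

Extensions of degree coprime to $3$ are understood. Over such an extension, nothing changes for local points by Coray~\cite{Coray}, for the emptiness of the Brauer set by Rivera and Viray~\cite{RV}, and for rational points by Alexeev and Schreieder~\cite{AS}, who build on work of Coray and Voisin.

Less is known when $3\mid[L:k]$. If $X$ is everywhere locally soluble and $L$ is linearly disjoint from the field of definition of the $27$ lines, then $X(\A_L)^{\Br}\neq\emptyset$. This follows from~\cite{SD, CTP, CV}; see~\cite[\S1]{BCS}. Without disjointness, the Brauer group can grow over $L$. Roven and Wang~\cite{RW} showed that this growth is harmless for Ch\^atelet surfaces and extensions of even degree. On the other hand, Biswas, C-Ramachandran and Samanta~\cite{BCS} found an everywhere locally soluble conic bundle with an obstruction over a quadratic field. For cubic surfaces, we remove both the disjointness and the local solubility hypotheses.

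\begin{theorem}\label{thm:Main}
Let $X$ be a smooth cubic surface over a global field $k$, let $K/k$ be the field of definition of its lines, and let $L/k$ be any finite extension.
\begin{enumerate}
\item We have $X(\A_L)\neq\emptyset$ if and only if $3\mid[L_w:k_v]$ for all places $w\mid v$ with $X(k_v)=\emptyset$.
\item If $X(\A_k)\neq\emptyset$, then
\[
X(\A_L)^{\Br}=\emptyset\ \Leftrightarrow\ X(\A_k)^{\Br}=\emptyset\ \text{ and }\ 3\nmid[L:k].
\]
\item If $X(\A_L)\neq\emptyset$, then
\[
X(\A_L)^{\Br}=\emptyset\ \Leftrightarrow\ X(\A_{L\cap K})^{\Br}=\emptyset\ \text{ and }\ 3\nmid[L:L\cap K].
\]
\item If $X(\A_L)\neq\emptyset$ and $9\mid[L:k]$, then $X(\A_L)^{\Br}\neq\emptyset$.
\end{enumerate}
\end{theorem}

One might hope that (4) holds with $3$ in place of $9$. This is false.

\begin{theorem}\label{thm:Example}
Let $L=\Q(\theta)$ with $\theta^3+\theta^2-2\theta-1=0$, and let $a=(22-9\theta^2)/(4-9\theta)$. The smooth cubic surface
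\[
X\colon\ \Tr_{L/\Q}\bigl(a(x+\theta y+\theta^2z)^3\bigr)+t^3=0
\]
over $\Q$ satisfies $X(\A_L)\neq\emptyset$ and $X(\A_L)^{\Br}=\emptyset$.
\end{theorem}

Over a global function field of characteristic different from $3$, a cubic surface with nonempty Brauer set has a $0$-cycle of degree coprime to $3$ by Tian~\cite[Thm.~1.4]{Tian}, and hence a rational point by~\cite[Thm.~1.2]{AS}. Theorem~\ref{thm:Main} therefore has the following consequence, which remains conditional for the other global fields.

\begin{cor}
Let $X$ be a smooth cubic surface over a global field $k$. If $k$ has characteristic $0$ or $3$, assume the conjecture of Colliot-Th\'el\`ene and Sansuc. Then $X$ satisfies the local-to-global principle over every extension of degree divisible by $9$. If $X(\A_k)\ne\emptyset$, then $X$ has a point over every extension of degree divisible by $3$.\hfill\qed
\end{cor}

The key step is to find a substitute for the missing local points. We show that if a cubic surface over a local field has no point, then every separable cubic extension is cut out on it by a line, after a base change of degree coprime to $3$ (Proposition~\ref{prop:Lines}). Since all line sections are rationally equivalent, this lets us apply global reciprocity to the Brauer classes defined over $k$. The classes that are new over $L$ are controlled by the Galois action on the Picard group modulo $3$. One wildly ramified case escapes this argument, and it is excluded in the appendix.

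\subsection*{Conventions and notation}
Throughout, $X\subset\PP(V)$ is a smooth cubic surface, defined by a cubic form $f$ on a $4$-dimensional vector space $V$. We write
\[
f(sx+ty)=f(x)s^3+B(x,y)s^2t+B(y,x)st^2+f(y)t^3,
\]
so $B(x,y)$ is quadratic in $x$ and linear in $y$. For $\alpha\in\Br X$, we write $\ev_\alpha$ for evaluation on rational points and $\langle\alpha,-\rangle$ for the pairing with $\CH_0(X)$. We let $h\in\CH_0(X)$ be the class of the intersection of $X$ with a line. Local fields are nonarchimedean. (At archimedean places $X$ has points and $3$-torsion classes evaluate to zero.)

We use the following results.
\begin{itemize}
\item[(C)] If $X$ is defined over a local field and has a point over an extension of degree coprime to $3$, then it has a rational point~\cite[Thm.~4.7]{Coray}.
\item[(RV1)] If $L/k$ is an extension of global fields of degree coprime to $3$, then $X(\A_L)^{\Br}$ is empty if and only if $X(\A_k)^{\Br}$ is~\cite[Thm.~1.1]{RV}.
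\item[(RV2)] Let $k$ be local, $X(k)\neq\emptyset$ and $\alpha\in\Br X[3]$. If $\inv\circ\ev_\alpha$ is constant on $X(k)$ with value $c$, then it is constant on $X(L)$ with value $[L:k]c$, for every finite $L/k$~\cite[Prop.~2.3]{RV}.
\item[(RV3)] Let $k$ be global, with $X(\A_k)\neq\emptyset$ and $X(\A_k)^{\Br}=\emptyset$. Then there is a $\beta\in\Br X[3]$ such that $\inv_v\circ\ev_\beta$ takes a single value $c_v$ on each $X(k_v)$, and $\sum_vc_v\neq0$~\cite[Lemma~3.3]{RV}; see also~\cite[Lemma~3.4]{CTP}.
\end{itemize}
We call a class as in (RV3) an \emph{obstructing class}. By (RV2), it remains one over any extension of degree coprime to $3$.

We also use the following \emph{Sylow reduction}. Let $L/k$ be finite separable with $3^r\mid[L:k]$, and let $\Omega/k$ be a finite Galois extension containing $L$ over which the lines of $X$ are defined. A Sylow $3$-subgroup of $\Gal(\Omega/L)$ has index $3^r$ in some $3$-subgroup of $\Gal(\Omega/k)$. Their fixed fields $L'\supset k'$ satisfy $3\nmid[L':L]$ and $[L':k']=3^r$, and $\Gal(\Omega/k')$ is a $3$-group. In particular, $L'/k'$ is a tower of cyclic cubic extensions.

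\section{Line sections over local fields}

We begin with two remarks on lines that meet $X$ in a single geometric point.

\begin{lemma}\label{lem:Flex}
Let $X$ be defined over a local or global field $k$.
\begin{enumerate}
\item If $X(k)\neq\emptyset$, then $\langle\alpha,h\rangle=0$ for all $\alpha\in\Br X[3]$.
\item If $k$ has characteristic $3$ and $L/k$ is finite and inseparable, then $X(L)\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in V$ be nonzero. Over an extension $k'$ of degree at most $2$, the equations $B(x,y)=B(y,x)=0$ have a nonzero solution $y$ in a complement of $x$. Then $f(Tx+y)=f(x)T^3+f(y)$.

If $x$ represents $P\in X(k)$, then this line either lies on $X$ or meets it only at $P$. In both cases $h=3P$ over $k'$, which gives (1). In (2), the extension $Lk'/k'$ is inseparable and $[Lk':(Lk')^3]=3$, so every element of $k'$ is a cube in $Lk'$. Thus $X(Lk')\neq\emptyset$, and the secant construction gives $X(L)\neq\emptyset$.
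\end{proof}

For the rest of this section, $k$ is a local field with ring of integers $\calO$ and uniformizer $\pi$, and $X(k)=\emptyset$. Put $|x|=|f(x)|^{1/3}$ for $x\in V$. The use of this norm is classical; see~\cite{Springer} and~\cite[\S4]{Coray}.

\begin{lemma}\label{lem:Norm}
There is a basis $(b_i)$ of $V$ that is orthogonal, i.e., $|\sum x_ib_i|=\max|x_i||b_i|$. In any such basis, the coefficient of $x_ix_jx_l$ in $f$ has absolute value at most $|b_i||b_j||b_l|$. Two of the four cosets $|b_i||k^\times|$ coincide, but not all four do.
\end{lemma}
\begin{proof}
If $x,y$ are independent, then $f(Tx+y)$ is irreducible, so all of its roots have absolute value $|y|/|x|$. Hence $|B(x,y)|\le|x|^2|y|$. It follows that $|\cdot|$ is an ultrametric norm, so it has an orthogonal basis~\cite[Ch.~II, \S1]{Weil}.

It remains to bound the trilinear form $B(x+y,z)-B(x,z)-B(y,z)$ by $|x||y||z|$. After permuting and scaling, either $|x|=|y|$ or $(|x|,|y|,|z|)=(1,|\pi|^{1/3},|\pi|^{2/3})$. In the first case the bound is clear. In the second, the value lies in $k$ and has absolute value at most $|\pi|^{2/3}$, hence at most $|\pi|$.

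There are only three possible cosets. If all four coincided, then a rescaling of $f$ would reduce to an anisotropic cubic form in four variables over a finite field, contradicting Chevalley--Warning.
\end{proof}

\begin{prop}\label{prop:Lines}
Let $X$ be a smooth cubic surface over a local field $k$ with $X(k)=\emptyset$, and let $L/k$ be a separable cubic extension. Then there are an extension $k'/k$ of degree coprime to $3$ and a line in $\PP^3_{k'}$ whose intersection with $X$ is isomorphic to $\Spec(L\otimes_kk')$.
\end{prop}
\begin{proof}
By (C), $X$ has no point over any such $k'$. So it suffices to find independent $x,y\in V\otimes k'$ such that $f(Tx+y)$ has a root in $L\otimes k'$. After rescaling $f$, we may choose an orthogonal basis $u,e,v_1,v_2$ with $|u|=|e|=1$ and $|v_2|\notin|k^\times|$. The reduction $\bar f$ of $f$ on $\calO u+\calO e$ is irreducible. If $L/k$ is unramified, we take $(x,y)=(u,e)$. Assume from now on that $L/k$ is ramified.

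Suppose that the residue characteristic is not $3$. Write $L=k(\sqrt[3]{d})$ with $|d|=|f(v_2)|$. The genus $1$ curve $\bar f(x)=\overline{(f(v_2)/d)}\,w^3$ has a point over the residue field, necessarily with $w\neq0$. So there is an $x\in\calO u+\calO e$ with $f(x)\equiv f(v_2)/d \bmod \pi$. The polynomial $f(\sqrt[3]{d}\,Tx+v_2)/f(v_2)$ reduces to $T^3+1$, so it has a root in $L$.

Now let the residue characteristic be $3$. As $\bar f$ is not a cube, one of its two middle coefficients is nonzero. After possibly exchanging $u$ and $e$ and scaling by units, we may assume that $f(u)=B(u,e)=1$.

\smallskip
\emph{Case 1: $|v_1|/|v_2|\in|k^\times|$.} Exchanging the pairs $(u,e)$ and $(v_1,v_2)$ at the outset if necessary, we may assume that $|f(v_1)|=|f(v_2)|=|\pi|$. As above, we may assume that $B(v_1,v_2)/\pi$ is a unit. Let $T^3+\pi(g_1T^2+g_2T+g_3)$ be an Eisenstein polynomial defining $L$. Every element of the residue field is a cube, so we may scale $v_1$ to get $f(v_1)/\pi\equiv g_3\bmod\pi$. Put
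\[
x=u+s_1e+s_3v_2,\qquad y=v_1+s_2v_2+\pi s_4e,
\]
and consider the equations
\[
f(x)=1,\qquad f(y)/\pi=g_3,\qquad B(y,x)/\pi=g_2,\qquad B(x,y)/\pi=g_1.
\]
By Lemma~\ref{lem:Norm}, they have coefficients in $\calO$, and modulo $\pi$ the $i$-th equation involves only $s_1,\dots,s_i$. The first two reductions have the simple roots $s_1=0$ and $s_2=0$. At these values, the last two are linear in $s_3$ and $s_4$, with unit leading coefficients $B(v_1,v_2)/\pi$ and $B(u,e)$. Hensel's lemma gives a solution over $k$.

\smallskip
\emph{Case 2: $|v_1|/|v_2|\notin|k^\times|$.} Replacing $v_i$ by $v_i-B(u,v_i)e$ preserves orthogonality and norms, so we may assume that $B(u,v_i)=0$. If $|v_1|\in|k^\times|$, we scale so that $|v_1|=1$. Since $L/k$ is totally ramified and the residue field is perfect, there are $\theta_i\in L$ with $|\N(\theta_i)-f(v_i)|<|f(v_i)|$. Write
\[
\N(T+\theta)=T^3+\Tr(\theta)T^2+S(\theta)T+\N(\theta).
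\]
For indeterminates $\tau,z_1,z_2$, put $v=z_1v_1+z_2v_2$, $\theta=z_1\theta_1+z_2\theta_2$, and
\[
x=u+\tau e,\qquad n=f(x),\qquad D=B(x,e),\qquad y=Dv+\bigl(n\Tr(\theta)-B(x,v)\bigr)e.
\]
Then $n,D\in\calO[\tau]$, with $n=1+\tau+\cdots$ and $D(0)=1$. By construction, $B(x,y)=n\Tr(D\theta)$. Hence
\begin{equation}\label{eq:Difference}
f(Tx+y)-n\N(T+D\theta)=qT+c,
\end{equation}
where $q=B(y,x)-nS(D\theta)$ and $c=f(y)-n\N(D\theta)$ are forms in $z_1,z_2$ over $k[\tau]$, of degrees $2$ and $3$. We look for a common zero of $q$ and $c$ with $|\tau|<1$.

Let $q_{ij}$ and $c_{ij}$ be the coefficients of $z_1^iz_2^j$. Define the \emph{size} of such a coefficient to be its Gauss norm divided by $|v_1|^i|v_2|^j$. By Lemma~\ref{lem:Norm}, all sizes are at most $1$. We make two observations.
\begin{itemize}
\item[(a)] Suppose that $|v_i|\notin|k^\times|$. Then $n\Tr(\theta_i)-B(x,v_i)\in k[\tau]$ has Gauss norm strictly less than $|v_i|$. So the coefficient of $z_i^3$ in $c$, divided by $f(v_i)$, is congruent modulo $\pi$ to $D^3(1-n)=-\tau+\cdots$. This coefficient therefore has size $1$ and exactly one root with $|\tau|<1$.
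\item[(b)] Suppose that $|v_1|=1$. Then $\Tr(\theta_1)\equiv S(\theta_1)\equiv0$, so $q_{20}(0)\equiv B(v_1,u)\bmod \pi$. This is a unit, for otherwise $f(su+tv_1)$ would reduce to the cube of a linear form, contradicting orthogonality. So $q_{20}$ has size $1$.
\end{itemize}

Let $q'$ be $q$ divided by the greatest common divisor of its coefficients in $k[\tau]$; if $q=0$, let $q'=z_1^2$. The sizes of the nonzero coefficients of $q'$ lie in distinct cosets of $|k^\times|$. So one coefficient $q'_{ij}$ has strictly larger size than the others, and by (b) we have $j=0$ if $|v_1|=1$.

The resultant $R\in k[\tau]$ of $q'$ and $c$ is an integral combination of products of three coefficients of $q'$ and two of $c$, whose indices sum to $(6,6)$. The only term involving no other coefficient of $q'$ than $q'_{ij}$ is $\pm(q'_{ij})^3c_{03}^{\,i}c_{30}^{\,j}$. By (a), this term has strictly larger Gauss norm than every other term. Thus $R$ has as many roots in $|\tau|<1$ as this term does, counted with multiplicity. By (a), this number is congruent to $i+j=2$ modulo $3$.

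It follows that $R$ has a root $\tau_0$ with $|\tau_0|<1$ whose degree over $k$ is coprime to $3$. Since $q'(\tau_0)\neq0$, the forms $q'(\tau_0)$ and $c(\tau_0)$ have a common zero $(z_1,z_2)\neq(0,0)$ over an extension $k'/k(\tau_0)$ of degree at most $2$. At this point $n$ and $D$ are units, so $x$ and $y$ are independent. By~\eqref{eq:Difference}, $-D\theta$ is a root of $f(Tx+y)$.
\end{proof}

\begin{cor}\label{cor:Local}
Let $X$ be a smooth cubic surface over a local field $k$ with $X(k)=\emptyset$, and let $L/k$ be finite. Then $X(L)\neq\emptyset$ if and only if $3\mid[L:k]$.
\end{cor}
\begin{proof}
Necessity is (C). For sufficiency, Lemma~\ref{lem:Flex}(2) lets us assume that $L/k$ is separable. By (C) and the Sylow reduction, we may assume that it is cubic. Now apply Proposition~\ref{prop:Lines} and (C).
\end{proof}

\section{The Picard group modulo $3$}

Let $M$ be the geometric Picard group of $X$, let $H\in M$ be the hyperplane class, and let $\Lambda=H^\perp$ be the root lattice of type $E_6$. The Galois group acts on $M$ through the Weyl group $W=W(E_6)$. We call a group acting on $M$ through $W$ \emph{minimal} if its invariants are $\Z H$. Put $\Mbar=M/3M$. This is a $7$-dimensional space with a nondegenerate intersection form.

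Recall that $E_6$ has $40$ subsystems of type $3A_2$. They are conjugate under $W$, and each has stabilizer $S_3\wr S_3$. The roots orthogonal to one component of such a subsystem are those of the other two components.

The next lemma is a form of the description of Brauer classes of order $3$ due to Swinnerton-Dyer~\cite{SD} and Elsenhans and Jahnel~\cite{EJ}. We include a proof.

\begin{lemma}\label{lem:Stabilizer}
Let $G\subset W$ be minimal.
\begin{enumerate}
\item If $b\in\Mbar^G$ and $b\notin\F_3H$, then the roots orthogonal to $b$ modulo $3$ form a system $\Phi_b$ of type $3A_2$, and the stabilizer of $b$ in $W$ is $W(\Phi_b)\cong S_3^3$.
\item We have $\dim\Mbar^G\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift $b$ to $\tilde b\in M$, and let $x$ be the orthogonal projection of $\tilde b/3$ to $\Lambda\otimes\R$. An element $g\in W$ fixes $b$ if and only if $gx-x\in\Lambda$. The stabilizer of $x$ in the affine Weyl group $\Lambda\rtimes W$ is generated by reflections~\cite[Ch.~V, \S3.3]{Bourbaki}. So the stabilizer of $b$ is generated by reflections, and hence equals $W(\Phi_b)$.

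Since $G$ is minimal, $\Phi_b$ has rank $6$. It is thus of type $E_6$, $A_5+A_1$ or $3A_2$, and it spans a sublattice of $\Lambda$ of index $1$, $2$ or $3$, respectively. Its annihilator in $\Mbar$ contains the independent vectors $b$ and $H$. So the type is $3A_2$, and the annihilator is spanned by $b$ and $H$. This proves (1).

If $b_0$ is the sum of three pairwise skew lines, then $\Phi_{b_0}$ is of type $3A_2$, and $b_0^2$, $b_0\cdot H$ and $H^2$ are divisible by $3$. By conjugacy, every vector of $\Mbar^G$ is therefore isotropic. This gives (2).
\end{proof}

\begin{lemma}\label{lem:Orbit}
Let $G\subset W$ be a $3$-group. Let $O\subset\Mbar$ be a $G$-orbit of size $9$ whose stabilizers are minimal, and let $D\subset G$ be a subgroup with three orbits of size $3$ on $O$. Then one of the following holds.
\begin{enumerate}
\item The group $D$ acts on $O$ through a group of order $3$, and its orbits have representatives $b_1,b_2,b_3$ with $b_1+b_2+b_3=0$.
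\item The group $D$ is the Heisenberg group of order $27$. The kernel $Z$ of its action on $O$ is its commutator subgroup, $Z$ is minimal, and $O$ spans $\Mbar^Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\supset G$ be a Sylow $3$-subgroup of $W$. It has order $81$ and stabilizes a system $\Phi$ of type $3A_2$. We may identify $\Lambda\otimes\R$ with $\mathbb{C}^3$ so that $P$ is generated by the diagonal group $T=\mu_3^3\subset W(\Phi)$ and the cyclic permutation of the coordinates. An element of $P\setminus T$ has centralizer of order $9$, and it has a nonzero fixed vector if its order is $3$. A nonscalar element of $T$ has centralizer $T$.

Fix $b\in O$. Its stabilizer $G_b$ lies in the Sylow subgroup $T_b\cong\F_3^3$ of $W(\Phi_b)$. We claim that
\begin{equation}\label{eq:NotInT}
\text{if $G=P$, then $G_b\not\subset T$.}
\end{equation}
Otherwise $G_b$ is a subgroup of order $9$ of $T\cap T_b$, so it contains an element $g\neq1$ with a nonzero fixed vector in $\Lambda$. The roots fixed by $g$ form a nonempty union of components of $\Phi$, and also of $\Phi_b$. Hence $\Phi=\Phi_b$ and $T\subset G_b$, which is absurd.

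Since $G_b$ is minimal, it lies in none of the three coordinate planes of $T_b$. An $\F_3$-vector space is not the union of three proper subspaces, so $G_b$ contains an element $\omega$ of order $3$ with no nonzero fixed vector in $\Lambda$. Then $\omega\in T$. Suppose that $\omega$ is not central in $G$. Then $G\not\subset T$ and $\omega$ is nonscalar, so $\det\omega\neq1$ and the $G$-conjugates of $\omega$ generate $T$. Thus $G=P$. The abelian group $G_b$ centralizes $\omega$, so it lies in $T$, contradicting~\eqref{eq:NotInT}.

Hence $Z=\langle\omega\rangle$ is central in $G$, and $O\subset\Mbar^Z$. This space has dimension at most $3$, and $G$ acts on it unipotently. So it has dimension $3$, and $O$ is an affine plane in it that misses the origin. In suitable affine coordinates, $G$ acts on $O$ through the group $U$ of order $27$ consisting of the maps
\[
(x,y)\mapsto(x+a,\ y+cx+d).
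\]

Suppose that the image of $D$ in $U$ has order $3$. If its generator has $a\neq0$, then the line $x=0$ meets every orbit; otherwise the line $y=0$ does. The three points of an affine line over $\F_3$ sum to zero, so (1) holds.

Otherwise the image of $D$ has order at least $9$, so it contains the center $\{a=c=0\}$ of $U$. Being intransitive, it equals $U_0=\{a=0\}$. The transitive group $G$ then surjects onto $U$, so $G=P$ and the kernel is $Z$. The preimage $\tilde D$ of $U_0$ has order $27$ and contains $G_b$, so it is nonabelian by~\eqref{eq:NotInT}. It is generated by the stabilizers of the points of $O$, and hence by elements of order $3$. Thus $\tilde D$ is the Heisenberg group, and $Z$ is both its commutator subgroup and its Frattini subgroup. Since $DZ=\tilde D$, we have $D=\tilde D$, and (2) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

If $X(k_v)=\emptyset$, then $\Br k_v\to\Br X_{k_v}$ need not be injective. For this reason we work with the flat cohomology groups $\calH(F)=\HH^2(X_F,\mu_3)$, for $F$ an extension of $k$. By the Kummer sequence, $\calH(F)$ surjects onto $\Br X_F[3]$ and contains the class $H$, which evaluates to zero at every point. If $F$ is separably closed, then $X_F$ is rational and $\calH(F)=\Mbar$. Since the Picard scheme of $X$ has no $3$-torsion, the Leray spectral sequence gives an exact sequence
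\begin{equation}\label{eq:Leray}
0\to\Br F[3]\to\calH(F)\to\Mbar^{\Gal_F}\to\HH^3(F,\mu_3),
\end{equation}
where $\Gal_F$ is the absolute Galois group. The last group vanishes if $F$ is global, because then $\Br F$ is $3$-divisible and $\HH^3(F,\G_m)=0$. We call the image in $\Mbar$ of an element of $\calH(F)$ its \emph{geometric class}.

In the next three statements, $X$ is a smooth cubic surface over a global field $k$, $L/k$ is finite separable, and $\beta\in\calH(L)$ lifts an obstructing class of $X_L$. We write $c_w$ for the local invariants of $\beta$ and $b$ for its geometric class.

\begin{lemma}\label{lem:Cores}
The group $\Gal_L$ is minimal, and $b\notin\F_3H$. If $L/k$ is cyclic cubic, then $\Cor_{L/k}\beta\in\Br k[3]+\F_3H$.
\end{lemma}
\begin{proof}
If $\Gal_L$ is not minimal, then $X_L$ has a Galois orbit of pairwise skew lines~\cite[Thm.~28.1]{Manin}. So $X_L$ either contains a line or is birational to a del Pezzo surface of degree at least $5$. In both cases it satisfies the local-to-global principle~\cite[\S9.4]{Poonen}, a contradiction. If $b\in\F_3H$, then the Brauer class of $\beta$ is constant by~\eqref{eq:Leray}, which is also impossible.

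Let $g$ generate $\Gal(L/k)$. It acts unipotently on $\Mbar^{\Gal_L}/\F_3H$, which has dimension at most $2$ by Lemma~\ref{lem:Stabilizer}. So the geometric class $(1+g+g^2)b=(g-1)^2b$ of $\Cor_{L/k}\beta$ lies in $\F_3H$. Now use~\eqref{eq:Leray}.
\end{proof}

\begin{prop}\label{prop:Three}
If $3\mid[L:k]$, then $X(\A_k)=\emptyset$, and $b$ is not fixed by $\Gal_k$.
\end{prop}
\begin{proof}
By the Sylow reduction, we may assume that $L/k$ is cyclic cubic. Write $\Cor_{L/k}\beta=\gamma+jH$ with $\gamma\in\Br k[3]$. If $X(k_v)\neq\emptyset$, then evaluating at a $k_v$-point gives $\sum_{w\mid v}c_w=\inv_v\gamma$. Since $\sum_wc_w\neq0$, this cannot hold for all $v$. So $X(\A_k)=\emptyset$.

Suppose that $\Gal_k$ fixes $b$. By~\eqref{eq:Leray}, after changing $\beta$ by a constant we have $\beta=\alpha_L$ for some $\alpha\in\calH(k)$. We will show that for all $v$,
\begin{equation}\label{eq:LineFormula}
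\sum_{w\mid v}c_w=\inv_v\langle\alpha,h\rangle .
\end{equation}
As $\langle\alpha,h\rangle\in\Br k$, this again contradicts $\sum_wc_w\neq0$.

If there is a $P\in X(k_v)$, then the left side is $3\inv_v\ev_\alpha(P)=0$, and the right side vanishes by Lemma~\ref{lem:Flex}(1). If $X(k_v)=\emptyset$, then $v$ does not split in $L$, because $X(\A_L)\ne\emptyset$. Let $w$ be the place above $v$. By Proposition~\ref{prop:Lines}, over some $k'/k_v$ of degree $d$ coprime to $3$, the class $h$ is represented by a closed point $P$ with residue field $L_w\otimes_{k_v}k'$. By (RV2),
\[
dc_w=\inv_{k'}\langle\alpha,P\rangle=d\inv_v\langle\alpha,h\rangle.
\]
Both sides of~\eqref{eq:LineFormula} are $3$-torsion, so we may cancel $d$.
\end{proof}

\begin{prop}\label{prop:Nine}
We have $9\nmid[L:k]$.
\end{prop}
\begin{proof}
Suppose otherwise. By the Sylow reduction, we may assume that $\Gal_k$ acts on $M$ through a $3$-group $G$, and that there is a tower $L\supset F\supset k$ of cyclic cubic extensions. By Proposition~\ref{prop:Three}, applied to the intermediate fields, the stabilizer of $b$ in $\Gal_k$ is exactly $\Gal_L$. So the orbit $O=Gb$ has size $9$. Its points correspond to the $k$-embeddings of $L$ into a separable closure, and its stabilizers are minimal.

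By Lemma~\ref{lem:Cores}, $\Cor_{L/F}\beta=\gamma_F+jH$ with $\gamma_F\in\Br F[3]$. Since $\Cor_{F/k}H=3H=0$, the class $\Cor_{L/k}\beta$ equals $\gamma:=\Cor_{F/k}\gamma_F\in\Br k[3]$. To reach a contradiction, it suffices to show that for all $v$,
\begin{equation}\label{eq:NineFormula}
\sum_{w\mid v}c_w=\inv_v\gamma.
\end{equation}

Let $D\subset G$ be a decomposition group at $v$. Its orbits on $O$ correspond to the places $w\mid v$. If $D$ has a fixed point, then some $L_w$ equals $k_v$, so $X(k_v)\neq\emptyset$ and~\eqref{eq:NineFormula} follows by evaluation. If $D$ is transitive, then $F\otimes k_v$ is a cubic field extension of $k_v$, so $X$ has a point over it by Corollary~\ref{cor:Local}. Evaluating $\Cor_{L/F}\beta$ at this point gives~\eqref{eq:NineFormula}.

In the remaining case, $D$ has three orbits of size $3$, and Lemma~\ref{lem:Orbit} applies. Let $E/k_v$ be the Galois extension cut out by the action on $O$. Each $b'\in O$ gives an embedding $L\to E$, which sends $\beta$ to a class $\beta_{b'}\in\calH(E)$ with geometric class $b'$. We have $X(E)\neq\emptyset$, and each $\beta_{b'}$ is constant on $X(E)$ by (RV2).

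In case (1) of Lemma~\ref{lem:Orbit}, the points $b_1,b_2,b_3$ identify the three completions $L_w$ with $E$. By~\eqref{eq:Leray}, the class $\delta=\beta_{b_1}+\beta_{b_2}+\beta_{b_3}$ lies in $\Br E[3]$. Evaluation at an $E$-point shows that $\inv_E\delta=\sum_{w\mid v}c_w$. Moreover, $\Cor_{E/k_v}\delta=\gamma_{k_v}$ in $\calH(k_v)$, and hence in $\Br k_v$. This gives~\eqref{eq:NineFormula}.

In case (2), the group $D$ is not metacyclic. It is therefore wildly ramified, and $v$ has residue characteristic $3$. The lines of $X_E$ are defined over a cubic extension of $E$ with minimal Galois group $Z$. This extension is ramified, since $Z=[D,D]$ lies in the inertia group. As $O$ spans $\Mbar^Z$, the group $\calH(E)$ is generated by the $\beta_{b'}$ and the constants. So every element of $\Br X_E[3]$ is constant on $X(E)$. By Proposition~\ref{prop:Wild}, this case does not occur.
\end{proof}

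\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Part (1) follows from Corollary~\ref{cor:Local}. If $L/k$ is inseparable of characteristic $3$, then $3\mid[L:L\cap K]$ and $X(L)\neq\emptyset$ by Lemma~\ref{lem:Flex}(2), so the other parts hold. In all other cases the inseparable degree is coprime to $3$, so by (C) and (RV1) we may assume that $L/k$ is separable.

The implications from right to left in (2) and (3) follow from (RV1). Suppose that $X(\A_L)\neq\emptyset$ and $X(\A_L)^{\Br}=\emptyset$, and choose $\beta$ by (RV3). Proposition~\ref{prop:Nine} shows that $9\nmid[L:k]$, which proves (4). If $X(\A_k)\neq\emptyset$, then $3\nmid[L:k]$ by Proposition~\ref{prop:Three}, and (RV1) completes the proof of (2). Finally, $\Gal_{L\cap K}$ and $\Gal_L$ have the same image in $W$, so $\Gal_{L\cap K}$ fixes $b$. Proposition~\ref{prop:Three} over $L\cap K$ shows that $3\nmid[L:L\cap K]$, and (RV1) completes the proof of (3).
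\end{proof}

\begin{remark}
In the last step, $L\cap K$ may be replaced by the fixed field of the stabilizer of $b$. By Lemma~\ref{lem:Stabilizer}, this field depends only on $\Phi_b$. So there is a list of at most $40$ subfields of $K$ with the following property: $X(\A_L)\ne\emptyset$ and $X(\A_L)^{\Br}=\emptyset$ if and only if $L$ is an extension of degree coprime to $3$ of a field on the list.
\end{remark}

\section{Proof of Theorem~\ref{thm:Example}}

We first give a formula for the invariants of a Brauer class that is new over a cubic field.

\begin{lemma}\label{lem:Cone}
Let $X$ be a smooth cubic surface over $\Q$. Let $b\in\Mbar$ be Galois invariant modulo $\F_3H$, with stabilizer $\Gal_L$ for a cyclic cubic field $L$. Then there are a class $\beta\in\Br X_L[3]$ and a character $\chi$ of $\Gal(L/\Q)$ of order $3$ with the following property.

Suppose that for each place $v$ we are given independent $x_v,y_v\in V\otimes\Q_v$ such that $\Q_v[T]/(f(Tx_v+y_v))\cong L\otimes\Q_v$. Let $(P_w)\in X(\A_L)$ be the adelic point cut out by these lines. Then
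\[
\sum_w\inv_w\ev_\beta(P_w)=\sum_v\inv_v(\chi,f(x_v)).
\]
\end{lemma}
\begin{proof}
Let $\hat X\subset V\setminus\{0\}$ be the punctured cone over $X$. For each extension $F/\Q$, we have the Gysin sequence
\[
\Z/3\xrightarrow{\ H\ }\calH(F)\to\HH^2(\hat X_F,\mu_3)\to\HH^1(X_F,\Z/3)=\HH^1(F,\Z/3).
\]
Over $\overline\Q$, the groups $\HH^1(\hat X,\mu_3)$ and $\HH^2(\hat X,\mu_3)$ are $0$ and $\Mbar/\F_3H$. So, as in~\eqref{eq:Leray}, there is an $\alpha\in\HH^2(\hat X,\mu_3)$ with geometric class $b$ modulo $H$. Let $\chi\in\HH^1(\Q,\Z/3)$ be its residue. Then $\chi_F=0$ if and only if $\alpha_F$ comes from $\calH(F)$. For a number field $F$, this happens if and only if $\Gal_F$ fixes $b$. Thus $\chi$ cuts out $L$, and $\alpha_L$ comes from a class $\beta$ on $X_L$.

Let $U\subset V\times V$ be the open set of independent pairs $(x,y)$ with $f(x)\neq0$. The equation $f(Tx+y)=0$ defines a finite flat cover $Y\to U$ of degree $3$, and $Tx+y$ defines a map $Y\to\hat X$. Let $A\in\Br U$ be the corestriction of the pullback of $\alpha$.

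We compute the residue of $A$ at the generic point of the divisor $f(x)=0$, where $B(x,y)$ is a unit. Two of the roots $T$ are integral there, and they contribute nothing. The third has a simple pole. For this root, $Tx+y=T(x+y/T)$ is $T$ times an integral point of $\hat X$, so it contributes $\pm\chi$. Hence, after possibly replacing $\chi$ by $-\chi$, the class $A-(\chi,f(x))$ is unramified along this divisor.

The dependent pairs have codimension $3$ in $V\times V$. So $A-(\chi,f(x))$ extends to $V\times V$ by purity, and thus lies in $\Br\Q$. Since $\inv_v\ev_A(x_v,y_v)=\sum_{w\mid v}\inv_w\ev_\beta(P_w)$, the formula follows from reciprocity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Example}]
The field $L$ is cyclic of conductor $7$, and its Galois group is generated by $\sigma\colon\theta\mapsto\theta^2-2$. We have $a=\sigma(r)/r$, where $r=4-9\theta$ has norm $-7\cdot167$. In particular, $\N(a)=1$. We record the following facts.
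\begin{itemize}
\item[(i)] The element $a$ is a unit away from $167$. This prime splits in $L$, and at each place above it one conjugate of $a$ is a unit. That conjugate is a cube there, because $167\equiv2\bmod3$.
\item[(ii)] The element $a$ is a cube at every inert prime. At $3$, which is inert, this holds because $a\equiv1\bmod9$. At any other inert prime $p$, it holds because the norm $\F_{p^3}^\times\to\F_p^\times$ is an isomorphism modulo cubes.
\item[(iii)] At the place above $7$, both $r$ and $\theta-2$ are uniformizers. Modulo this place we therefore have $a\equiv\sigma(\theta-2)/(\theta-2)=\theta+2\equiv4$. So $a$ is $4$ times a cube there.
\end{itemize}

Put $\xi=x+\theta y+\theta^2z$, $x_i=\sigma^i\xi$ and $a_i=\sigma^ia$. Over $L$, the surface is
\[
a_0x_0^3+a_1x_1^3+a_2x_2^3+t^3=0,\qquad a_0a_1a_2=1.
\]
At a finite place $w\nmid3\cdot167$ it has good reduction. So it has local points, and every Brauer class is constant on them~\cite[\S2]{CTS}. If $w\mid3\cdot167$, then some $a_i$ is a cube in $L_w$, so the equation can be put in the form $cx_0^3+c^{-1}x_1^3+x_2^3+t^3=0$. This surface has a point, and it contains the Galois stable triple of skew lines $t=-\lambda x_0$, $x_1=-\lambda x_2$, where $\lambda^3=c$. It is thus rational over $L_w$, and its Brauer classes are constant. We conclude that $X(\A_L)\neq\emptyset$, and that every element of $\Br X_L[3]$ is constant on every $X(L_w)$.

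The $27$ lines fall into three sets of nine, cut out by $a_ix_i^3+t^3=0$ for $i=0,1,2$. These sets are preserved by $\Gal_L$ and permuted cyclically by $\sigma$. Put $X_i=\sqrt[3]{a_i}\,x_i$, and let $b\in\Mbar$ be the sum of the three lines $X_0+\zeta X_1=X_2+\zeta t=0$ with $\zeta^3=1$. This sum has intersection number $-1$ or $2$ with each line of the set $i=2$. Its intersection number is $1$ with each line of the set $i=0$, and $0$ or $3$ with each line of the set $i=1$. Since the lines generate $M$, the class $b$ is fixed by $\Gal_L$, and $\sigma b=b\pm H$. So Lemma~\ref{lem:Cone} applies.

If $v$ splits in $L$, take any line meeting $X$ in three distinct $\Q_v$-points; here $\chi_v=0$. If $v$ does not split, then by (ii) and (iii) we can write $a=d_v\mu^3$ with $\mu\in L\otimes\Q_v$, where $d_7=4$ and $d_v=1$ for $v\neq7$. On the line $t=\Tr(\mu\xi)=0$ we have
\[
f=d_v\Tr\bigl((\mu\xi)^3\bigr)=3d_v\N(\mu\xi).
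\]
So this line cuts out $L\otimes\Q_v$, and $f(x_v)$ is $3d_v$ times a norm. By Lemma~\ref{lem:Cone} and reciprocity,
\[
\sum_w\inv_w\ev_\beta(P_w)=\sum_v\inv_v(\chi,3)+\inv_7(\chi,4)=\inv_7(\chi,4).
\]
This is nonzero, because $\chi$ is tamely ramified at $7$ and $4$ is not a cube modulo $7$. As $\beta$ is constant on each $X(L_w)$, we obtain $X(\A_L)^{\beta}=\emptyset$.
\end{proof}

\appendix
\section{Nonconstant evaluation in residue characteristic $3$}

\begin{prop}\label{prop:Wild}
Let $X$ be a smooth cubic surface over a local field $E$ of residue characteristic $3$, with $X(E)\neq\emptyset$. Assume that the lines of $X$ are defined over a ramified cyclic cubic extension $K/E$, and that $\Gal(K/E)$ is minimal. Then some element of $\Br X[3]$ is nonconstant on $X(E)$.
\end{prop}

\begin{proof}
Let $\sigma$ generate $\Gal(K/E)$, and let $\chi$ be a nontrivial character of this group. Put $\eta=|\sigma\varpi/\varpi-1|<1$, where $\varpi$ is a uniformizer of $K$. If $\eta=|\varpi|^n$, then the different has exponent $2(n+1)$ and $\chi$ has conductor $n+1$. This gives the following facts~\cite[Ch.~V, \S3]{Serre}.
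\begin{itemize}
\item For $y\in K$, we have $|\sigma y-y|=\eta\dist(y,E)$.
\item The map $\Tr\colon K\to E$ has operator norm $\eta^2$.
\item There is an $a\in E$ with $|a|=\eta^3$ such that $1+a$ is not a norm from $K$.
\end{itemize}

By minimality, every Galois orbit of lines has class $H$. So the lines form nine plane sections defined over $E$. If $\ell_1,\ell_2$ are equations of two of these planes, then the divisor of $\ell_1/\ell_2$ is a norm from $K$, so $(\chi,\ell_1/\ell_2)\in\Br X[3]$. We show that one of these classes is nonconstant.

We may assume that $X$ has no Eckardt point. Indeed, the lines of the universal smooth cubic surface form a finite \'etale cover of the base. So over an \'etale neighborhood of $X$ they are split by $K$ with the same Galois action, and the nine planes and the above classes extend to the family. Evaluation is locally constant, and the family is smooth and proper. Thus, if all of these classes were constant on $X(E)$, they would be constant on all nearby fibers. These fibers have $E$-points, and some of them have no Eckardt point.

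\smallskip
\emph{Step 1: a normal form.} Take one of the nine planes as the plane at infinity. Its three lines form a triangle. So we may identify the affine chart with the $E$-vector space $K$ in such a way that $X$ is given by $g(m)=0$, where $g(m)-\N(m)$ has degree at most $2$. Every $E$-point of $X$ lies in this chart. Over $K$ we use the coordinates $m_i=\sigma^im$, and in this step we write $y_i=\sigma^iy$ for $y\in K$.

The planes $m_0=\kappa$ pass through one of the lines at infinity, and their residual conic is singular for exactly four values $\kappa\in K$. For such a $\kappa$, the polynomial $g(m)-\N(m-\kappa)$ vanishes on a component of this conic and on its two conjugates. It therefore vanishes on the plane that they span. Hence
\begin{equation}\label{eq:Mordell}
g=\N(m-\kappa)+\ell\ell',\qquad \ell=\Tr(\xi(m-\kappa))-c,\qquad\ell'=\Tr(\xi'(m-\kappa))-c',
\end{equation}
with $\xi,\xi'\in K$ and $c,c'\in E$. Both $\ell$ and $\ell'$ define planes among the nine.

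Put $\gamma=\xi\xi'$, $\theta=\xi_1\xi'_2$ and $\theta'=\xi_2\xi'_1$. The coefficients of $m_0^2$ and $m_1m_2$ in $g$ are $\gamma$ and $\theta+\theta'-\kappa$, so these do not depend on $\kappa$. Smoothness at the vertices of the triangle gives $\gamma\neq0$. After scaling $m$ by an element of $K^\times$, we may assume that $|\gamma|=1$.

Choose $\kappa$ so that $\epsilon=|\theta-\theta'|$ is maximal, and translate so that $\kappa=0$. Let $\tilde\kappa$ be one of the other three values, with associated elements $\tilde\theta,\tilde\theta'$. Since $\theta\theta'=\tilde\theta\tilde\theta'=\gamma_1\gamma_2$, we have
\[
\tilde\kappa\,(\tilde\theta+\tilde\theta'+\theta+\theta')=(\tilde\theta+\tilde\theta')^2-(\theta+\theta')^2=(\tilde\theta-\tilde\theta')^2-(\theta-\theta')^2.
\]
The four units $\theta,\theta',\tilde\theta,\tilde\theta'$ all have norm $\N(\gamma)$, so they are congruent modulo $\varpi$ and their sum is a unit. Thus $0<|\tilde\kappa|\le\epsilon^2$.

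Put $A=\xi t-c$ and $A'=\xi't-c'$. The conic in the plane $m_0=t$ is
\[
tm_1m_2+(\xi_1m_1+\xi_2m_2+A)(\xi'_1m_1+\xi'_2m_2+A')=0,
\]
and its discriminant is
\[
t\bigl((\xi_1A'-\xi'_1A)(\xi_2A'-\xi'_2A)-tAA'\bigr).
\]
The second factor is a cubic in $t$ with leading coefficient $-\gamma$, and its roots are the three values $\tilde\kappa$. Its constant term is the product of two conjugates of $c\xi'-c'\xi$. So $|c\xi'-c'\xi|\le\epsilon^3$.

Put $\rho=\epsilon/\eta$. As $\theta/\theta'=(\xi/\xi')_1/(\xi/\xi')_2$, we have $\dist(\xi,E\xi')=\rho|\xi|$. In particular, $0<\rho\le1$, and
\begin{equation}\label{eq:Angle}
|s\xi'-s'\xi|\ge\rho\max(|s\xi'|,|s'\xi|)\qquad\text{for all }s,s'\in E.
\end{equation}
We conclude that
\begin{equation}\label{eq:Constants}
|c\xi'-c'\xi|\le\eta^3\rho^3,\qquad\max(|c\xi'|,|c'\xi|)\le\eta^3\rho^2.
\end{equation}

\smallskip
\emph{Step 2: a point near the origin.} We claim that, after an extension of $E$ of degree at most $2$, there is a point with $|m|\le\eta\rho^2$. Such an extension does not change $\eta$, $\epsilon$ or $\rho$, and by (RV2) it suffices to prove nonconstancy over it.

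Suppose that $m\in X(E)$ has $|m|>\eta\rho^2$. By~\eqref{eq:Constants}, both $|\xi'\ell(m)|$ and $|\xi\ell'(m)|$ are at most $\eta^2|m|$. Then~\eqref{eq:Mordell} gives $|m|\le\eta^4$. Hence $\eta\rho^2<\eta^4$, and in particular $\rho<1$. Choose $m_*\neq0$ with $|\Tr(\xi m_*)|=\eta^2|\xi m_*|$. Since $\rho<1$, the same equality holds with $\xi'$ in place of $\xi$. In terms of $r=|sm_*|$, the terms of the cubic polynomial $s\mapsto g(sm_*)$ have absolute values
\[
r^3,\qquad\eta^4r^2,\qquad\text{at most }\eta^5\rho^2r,\qquad\text{at most }\eta^6\rho^4.
\]
The quadratic term dominates when $\eta\rho^2<r<\eta^4$. So this polynomial has a quadratic factor over $E$ whose roots satisfy $r\le\eta\rho^2$. This proves the claim.

Fix such a point $m$. Write $\xi=s\xi'+\xi''$ with $s\in E$ and $|\xi''|=\rho|\xi|$. Then
\[
\xi'\ell(m)-\xi\ell'(m)=\xi'\Tr(\xi''m)-\xi''\Tr(\xi'm)-(c\xi'-c'\xi)
\]
has absolute value at most $\eta^3\rho^3$. The product of $\xi'\ell(m)$ and $\xi\ell'(m)$ has absolute value $|m|^3\le\eta^3\rho^6$. Therefore
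\[
\lambda:=\max(|\xi'\ell(m)|,|\xi\ell'(m)|)<\rho^3.
\]
Moreover, $\lambda>0$, since otherwise $m=0$ would be a singular point. By symmetry we may assume that $\lambda=|\xi'\ell(m)|$. Write $\lambda=\rho^3\nu^3$ with $0<\nu<1$. Then $|m|\le\lambda^{2/3}=\rho^2\nu^2$.

\smallskip
\emph{Step 3: moving the point.} By~\eqref{eq:Angle}, the two coordinate functionals on $E\xi+E\xi'$ have norms at most $|\xi'|/\rho$ and $|\xi|/\rho$. Extend them to $K$ with the same norms, and represent them by the trace form. We obtain $u,u'\in K$ with
\[
\Tr(\xi u)=\Tr(\xi'u')=1,\quad\Tr(\xi'u)=\Tr(\xi u')=0,\quad|u|\le\frac{|\xi'|}{\eta^2\rho},\quad|u'|\le\frac{|\xi|}{\eta^2\rho}.
\]
For $s$ in the ball $\mathcal{B}=\{s\in E:|\xi s|\le\eta^3\lambda\}$, put $m(s)=m+a\ell(m)u+su'$. Then
\[
\ell(m(s))=(1+a)\ell(m),\qquad\ell'(m(s))=\ell'(m)+s,\qquad|m(s)-m|\le\eta\rho^2\nu^3.
\]
So $m(s)$ lies on $X$ if and only if $s$ is a fixed point of
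\[
\Psi(s)=-\frac{\N(m(s))-\N(m)+a\ell(m)\ell'(m)}{(1+a)\ell(m)}.
\]
The identity
\[
\N(x+y)-\N(x)=\Tr(y\,\sigma x\,\sigma^2x)+\Tr(x\,\sigma y\,\sigma^2y)+\N(y)
\]
shows that $\N$ has Lipschitz constant at most $\eta^2\rho^4\nu^4$ on the ball of radius $\eta\rho^2\nu^3$ around $m$. So the numerator of $\Psi(s)$ has absolute value at most $\eta^3\lambda^2$. The denominator has absolute value $\lambda|\xi|$. Hence $\Psi$ maps $\mathcal{B}$ to itself, with Lipschitz constant at most
\[
\eta^2\rho^4\nu^4\cdot\frac{|\xi|}{\eta^2\rho}\cdot\frac{1}{\lambda|\xi|}=\nu<1.
\]
Thus $\Psi$ has a fixed point $s$. The values of $(\chi,\ell)$ at $m(s)$ and at $m$ differ by $(\chi,1+a)\neq0$.
\end{proof}

\end{document}
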